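\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The combinatorial range of nilpotent quotients]
{The exact range in which nilpotent quotients of higher homotopy groups are combinatorial, for hypersolvable arrangements}
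\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_p$ be the first non-zero higher homotopy group of the complement of a hypersolvable arrangement defined over a field $K\subseteq\C$, and let $\ell$ be a prime. We give a combinatorial formula for the nilpotent quotient $(\pi_p/I^q\pi_p)\otimes\Z_\ell$ when $q\le [K(\mu_\ell):K]+1$. For every $K$, $\ell$ and $p$, we show that the intersection lattice determines no further quotient and no further graded piece. Over a number field, we bound the failure of the formula for all graded pieces by cyclotomic invariants of $K$. We also show that $\gr_I^\bullet\pi_p$ need not be finitely presented. The examples are built from flat bundles over lens spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\A$ be a central, essential complex hyperplane arrangement that is hypersolvable \cite{JP1,JP2} and not supersolvable. Its complement $X$ is not aspherical. Write $\pi_p$ for the first non-zero higher homotopy group of $X$. It is a module over $\sR=\Z\pi_1(X)$, whose augmentation ideal we denote by $I$. An invariant is \emph{combinatorial} if the intersection lattice determines it.

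Papadima and Suciu \cite{PS} proved that $p=p(\A)$ and $\pi_p/I\pi_p$ are combinatorial. When $\A$ has rank $p+1$, Dimca and Papadima \cite{DP} found a combinatorial presentation of the whole graded module $\gr_I^\bullet\pi_p$. In arbitrary rank, Macinic, Matei and Papadima \cite[Theorem 3.5]{MMP} showed that the filtered module $\pi_p/I^2\pi_p$ is combinatorial, and they computed $\gr^1_I\pi_p$.

We determine how far this last theorem extends up the tower $\pi_p/I^q\pi_p$. The answer depends on the field of definition, and it varies from prime to prime.

\subsection{Results}
The Orlik--Solomon ideal of $\A$ defines a graded module $\sP$ over $\sU=\gr_I^\bullet\sR$, see \eqref{eq:P}. It fits into an exact sequence
\[
0\to\sN\to\sP\to\gr_I^\bullet\pi_p\to0 .
\]
Fix a field $K\subseteq\C$ and a prime $\ell$, and put $h=[K(\mu_\ell):K]$. Our main result is the following equivalence.

\begin{quote}\em
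Among hypersolvable arrangements defined over $K$, with any prescribed $p\ge2$, the filtered module $(\pi_p/I^q\pi_p)\otimes\Z_\ell$ is combinatorial if and only if $q\le h+1$.
\end{quote}

In this range the module is $(\sP/\sP_{\ge q})\otimes\Z_\ell$ (Theorem \ref{th:range}). For each $k\ge h+1$, Theorem \ref{th:pairs} gives two arrangements over $K$ with the same lattice and different $\ell$-torsion in $\gr^k_I\pi_p$. They can be chosen with isomorphic fundamental groups. For rational arrangements, it follows that $\gr^k_I\pi_p$ becomes combinatorial after inverting $k!$, and that every prime $\ell\le k$ has to be inverted.

The second group of results measures the kernel $\sN$. For a number field $K$, let $w_s(K)$ be the largest integer $w$ such that $\Gal(K(\mu_w)/K)$ has exponent dividing $s$. For $K=\Q$ these numbers are $2,24,2,240,\dots$. Corollary \ref{cor:bound} shows that $w_1(K)\cdots w_{k-1}(K)$ annihilates $\sN_k$. By Theorem \ref{th:orders}, the $\ell$-part of this bound is optimal in degree $h+1$, the first degree in which it is non-trivial. If $\ell$ is odd or $\sqrt{-1}\in K$, a single arrangement realizes the $\ell$-part of every factor $w_s(K)$ as the order of an element of $\sN_{s+1}$. The same theorem shows that $\gr_I^\bullet\pi_p$ can fail to be finitely presented in rank $p+2$, in contrast with \cite{DP}.

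The positive results use Galois weights. Cirici and Horel \cite{CH} used this method to prove the vanishing of certain Massey products modulo $\ell$ on arrangement complements. See \cite{LMW} for the connection with the spectral sequence of \cite{PS2}, which we use below. The numbers $w_s(K)$ also bound the orders of Chern classes of flat bundles \cite{G,EM}, and our examples turn such a class into a relation in $\pi_p$.

For fundamental groups of line arrangements, dependence on the realization was discovered by Rybnikov \cite{Ry}. Artal Bartolo, Guerville-Ball\'e and Viu-Sos \cite{AGV} detected it in the $2$-torsion of lower central series quotients. The obstruction in Section \ref{sec:euler} is a nilpotent analogue of the linking invariant of a cycle of lines introduced in \cite{AFG}.

\subsection{Questions}
We do not know whether the $\ell$-part of the full product $w_1(K)\cdots w_{k-1}(K)$ is the optimal exponent for every $k$. Our examples have non-abelian fundamental groups. Is the range $q\le h+1$ still exact for $2$-generic arrangements?

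\section{The linear presentation}

Let $Y$ be the complement of a supersolvable arrangement, and set $\sR=\Z\pi_1(Y)$. Then $Y$ is aspherical. The ring $\sU=\gr_I^\bullet\sR$ is torsion-free and equals the enveloping algebra of the holonomy Lie algebra, so it is combinatorial; see \cite{FR} and \cite[Section 6]{DP}.

Let $X\subseteq Y$ be a linear section, possibly empty. The map $H_\bullet(X)\to H_\bullet(Y)$ is a split injection of free abelian groups \cite{OT}. Let $\widetilde X$ be the preimage of $X$ in the universal cover $\widetilde Y$. Filtering $C_\bullet(\widetilde Y,\widetilde X)$ by the powers of $I$ gives a spectral sequence of left $\sU$-modules,
\begin{equation}\label{eq:ss}
E^1_{k,j}=\sU_k\otimes H_j(Y,X),\qquad d^r\colon E^r_{k,j}\to E^r_{k+r,j-1}.
\end{equation}
On $H_j(Y,X)$, the map $d^1$ is dual, up to sign, to multiplication by $H^1(Y)$; see \cite{PS2}. When $X=\emptyset$, the complex $(E^1,d^1)$ is the Koszul complex of $H^\bullet(Y)$, and it is a resolution of $\Z$; see \cite{SY} and \cite[Section 6]{DP}. We call this the \emph{Koszul property}. It passes to the projectivized complement $Y/\C^*$, which is a direct factor of $Y$.

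We say that a class in $H_j(Y,X)$ \emph{lifts to} $\sR/I^q$ if it comes from $H_j(Y,X;\sR/I^q)$, and likewise for other coefficient rings and other pairs. Lifting to $\sR/I^q$ is equivalent to being killed by $d^1,\dots,d^{q-1}$.

Now let $\A$ be hypersolvable and not supersolvable. By \cite{JP2}, $\A$ is a linear section of an essential supersolvable arrangement $\widehat\A$ with the same collinearity relations. The inclusion of complements $X\subset Y$ is an isomorphism on $\pi_1$. We have $H^\bullet(Y,X)=\I/\I_2$, where $\I\subset\Lambda$ is the Orlik--Solomon ideal of $\A$ and $\I_2$ is the ideal generated by its quadratic part. By \cite{PS}, the first non-zero degree of $\I/\I_2$ is $p+1$, the space $\widetilde X$ is $(p-1)$-connected, and $\pi_p=H_{p+1}(\widetilde Y,\widetilde X)$.

\begin{lemma}\label{lem:field}
The arrangement $\widehat\A$ is unique. If $\A$ is defined over $K$, so is the pair $(Y,X)$.
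\end{lemma}

\begin{proof}
A maximal modular chain divides the defining forms of $\widehat\A$ into levels. Two forms of the same level satisfy a three-term relation with a form of lower level. Modulo such relations, one form from each level therefore spans all the forms. Since the number of levels is the rank, the three-term relations generate all linear relations. Hence they cut out the ambient space of $\widehat\A$ inside $\C^{\A}$. These relations are exactly the three-term relations of $\A$.
\end{proof}

Define two combinatorial objects,
\begin{align}
\sP&=\coker\bigl(d^1\colon\sU\otimes H_{p+2}(Y,X)\to\sU\otimes H_{p+1}(Y,X)\bigr),\label{eq:P}\\
\sS&=\ker\bigl(d^1\colon H_{p+2}(Y,X)\to\sU_1\otimes H_{p+1}(Y,X)\bigr).\notag
\end{align}
The generators of $\sP$ have degree $0$. The group $\sS$ is the $\Z$-dual of $(\I/\Lambda^+\I)^{p+2}$, the group of indecomposable relations studied in \cite[Section 4]{MMP}.

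The free complex $C_\bullet(\widetilde Y,\widetilde X)$ is exact below degree $p+1$, so it is homotopy equivalent to a projective complex starting in that degree. Consequently
\[
H_{p+1}(Y,X;\sR/I^q)=\pi_p/I^q\pi_p,\qquad E^2_{\bullet,p+1}=\sP,\qquad E^\infty_{\bullet,p+1}=\gr_I^\bullet\pi_p .
\]
The kernel $\sN$ of the surjection $\sP\to\gr_I^\bullet\pi_p$ is the union of a chain of graded submodules,
\begin{equation}\label{eq:chain}
0=\sN^{(0)}\subseteq\sN^{(1)}\subseteq\cdots,\qquad
\sN^{(s)}/\sN^{(s-1)}=d^{s+1}\bigl(E^{s+1}_{\bullet,p+2}\bigr).
\end{equation}
Only the steps with $s\le k-1$ contribute to $\sN_k$. In particular $\sN_0=\sN_1=0$, which gives the formulas for $\gr^0_I\pi_p$ and $\gr^1_I\pi_p$ from \cite{PS} and \cite{MMP}.

\section{Galois weights}

In this section $\A$ is hypersolvable, not supersolvable, and defined over $K$. Let $\chi\colon\Gal(\overline K/K)\to\Z_\ell^\times$ be the cyclotomic character.

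\begin{lemma}\label{lem:galois}
The group $\Gal(\overline K/K)$ acts continuously on the filtered rings $(\sR/I^q)\otimes\Z_\ell$, semilinearly on the modules $(\pi_p/I^q\pi_p)\otimes\Z_\ell$, and on the spectral sequence \eqref{eq:ss} tensored with $\Z_\ell$. It acts on $\sU_k\otimes\Z_\ell$ by $\chi^k$, and on $E^1_{k,j}\otimes\Z_\ell$ by $\chi^{k+j}$. Hence, over $\Z_\ell$,
\begin{equation}\label{eq:weight}
(\chi(\sigma)^s-1)\,d^{s+1}=0\qquad\text{for all }\sigma\in\Gal(\overline K/K).
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:field}, and choose a base point in $X(K)$. The Galois group acts on the geometric \'etale fundamental group of $Y$, which is the profinite completion of $\pi_1(Y)$. It therefore acts on the finite rings $\sR/(\ell^n,I^q)$ and on the finite local systems $W=(I^a/I^b)\otimes\Z/\ell^n$.

By Artin's comparison theorem \cite{SGA}, $H_j(Y,X;W)$ is dual to the \'etale cohomology of $(Y_{\overline K},X_{\overline K})$ with coefficients in the dual of $W$. So the Galois group acts on it, compatibly with the long exact coefficient sequences and semilinearly for left multiplication. The groups $I^a/I^b$ are free of finite rank, so the inverse limit over $n$ is $H_j(Y,X;I^a/I^b)\otimes\Z_\ell$. This gives all the actions.

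The Kummer classes of the defining forms are invariant elements of $H^1(Y;\Z_\ell(1))$, and they generate the cohomology ring up to twist. Thus the action on $H_j(Y)\otimes\Z_\ell$, and on its quotient $H_j(Y,X)\otimes\Z_\ell$, is by $\chi^j$. The ring $\sU$ is generated by $\sU_1=H_1(Y)$, which gives the remaining weights. Finally, $d^{s+1}$ raises $k+j$ by $s$.
\end{proof}

\begin{theorem}\label{th:range}
Let $\A$ be a hypersolvable, non-supersolvable arrangement defined over $K$. Let $\ell$ be a prime, $h=[K(\mu_\ell):K]$, and $q\le h+1$. There are compatible isomorphisms of filtered rings and filtered modules
\[
(\sR/I^q)\otimes\Z_\ell\cong(\sU/\sU_{\ge q})\otimes\Z_\ell,\qquad
(\pi_p/I^q\pi_p)\otimes\Z_\ell\cong(\sP/\sP_{\ge q})\otimes\Z_\ell .
\]
In particular, this filtered module is combinatorial.
\end{theorem}

\begin{proof}
It suffices to treat $q=h+1$. Choose $\sigma$ inducing a generator of $\Gal(K(\mu_\ell)/K)$. Let $\tau$ be its prime-to-$\ell$ component in the procyclic group that it generates. Since $h$ divides $\ell-1$, the element $\omega=\chi(\tau)$ is a root of unity of order $h$, and $\omega^s-1$ is a unit for $0<s<h$. By \eqref{eq:weight}, the differentials $d^2,\dots,d^h$ vanish over $\Z_\ell$. Hence $\sN_k\otimes\Z_\ell=0$ for $k\le h$.

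It remains to identify $A=(\sR/I^{h+1})\otimes\Z_\ell$ and $Q=(\pi_p/I^{h+1}\pi_p)\otimes\Z_\ell$ with their associated graded objects. The element $\tau^h$ acts trivially on the graded pieces, so its order on $A/\ell^nA$ and on $Q/\ell^nQ$ is a power of $\ell$. This order is also prime to $\ell$. Thus $\tau^h$ acts trivially, and $A$ and $Q$ are direct sums of eigenspaces of $\tau$.

The eigenvalues on the graded pieces of degrees $1,\dots,h$ are distinct. For $1\le k\le h$, let $A_k$ be the $\omega^k$-eigenspace of $IA$, and let $Q_k$ be the $\omega^{p+1+k}$-eigenspace of $IQ$. These split the filtrations of $IA$ and $IQ$. Put $A_0=\Z_\ell\cdot1$. The quotient $Q/IQ=H_{p+1}(Y,X)\otimes\Z_\ell$ is free, so it lifts to a submodule $Q_0$ of the $\omega^{p+1}$-eigenspace of $Q$.

Comparing filtration degrees and eigenvalues, we get $A_iA_k\subseteq A_{i+k}$ and $A_iQ_k\subseteq Q_{i+k}$, where terms of degree greater than $h$ are zero. So $A$ is a graded ring and $Q$ is a graded $A$-module.
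\end{proof}

\begin{corollary}\label{cor:bound}
The group $\sN_{h+1}\otimes\Z_\ell$ is the image of
\[
d^{h+1}\colon\sS\otimes\Z_\ell\to\sP_{h+1}\otimes\Z_\ell .
\]
If $K$ is a number field, then $w_s(K)\,d^{s+1}=0$ for all $s\ge1$, and $\sN_k$ is a finite group annihilated by $w_1(K)\cdots w_{k-1}(K)$.
\end{corollary}

\begin{proof}
The first claim follows from the vanishing of $d^2,\dots,d^h$ over $\Z_\ell$. For each $\ell$, the elements $\chi(\sigma)^s-1$ generate the ideal $w_s(K)\Z_\ell$. Now apply \eqref{eq:weight} and \eqref{eq:chain}.
\end{proof}

\section{Line arrangements from flat bundles}\label{sec:lines}

In this section and the next, $K$ is a number field, $h=[K(\mu_\ell):K]$, and $m$ is the number of $\ell$-power roots of unity in $K(\mu_\ell)$.

Consider two local systems of $h$-dimensional $K$-vector spaces on the lens space $\Sigma=S^{2h+1}/\mu_m$. The first, $V^0$, is constant. The second, $V^1$, is given by the multiplication action of $\mu_m$ on $K(\mu_\ell)$. Over $\C$ this representation is a sum of $h$ faithful characters. Hence the Euler class of $V^1\otimes_K\C$ generates $H^{2h}(\Sigma;\Z)=\Z/m$.

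Let $\Pi$ be the face poset of a triangulation of $\Sigma$, so that its order complex $|\Pi|$ is $\Sigma$. Take the mesh so small that each connected union of at most $24$ subcomplexes $|\Pi_{\ge u}|$ lies in a ball. Let $V$ be $V^0$ or $V^1$. For $u\le v$ we identify the fibres $V_u$ and $V_v$ by parallel transport.

Let $L_x,L_y,L_z$ be the lines $x=0$, $y=0$, $z=0$ in $\mathbb P^2$, and put $e=L_y\cap L_z=[1:0:0]$. The parameters of the construction are the following:
\begin{itemize}
\item for each $v\in\Pi$, a basis of $V_v^*$ and three vectors $\xi_v,\eta_v,\zeta_v\in V_v$;
\item a point $O_1\in\mathbb P^2$ and a point $O\in L_x$.
\end{itemize}
We take them \emph{generic}. This means that we perform the steps below with indeterminate parameters, and then specialize to a $K$-point of a dense Zariski open set on which all steps are defined and no new incidences occur.

\smallskip
\emph{Step 1.} The level of a non-zero linear form on $V_v$ is the position of its last non-zero coordinate in the chosen basis. We scale forms so that this coordinate is $1$. By descending induction on $v$, let $\F_v$ be the smallest set of scaled forms that contains the basis, all $\F_w$ with $w>v$, and the difference of any two distinct members of the same level. Taking a difference lowers the level, so $\F_v$ is finite. It defines a supersolvable arrangement of rank $h$, with complement $Y_v\subset V_v\otimes_K\C$. We have $0\notin Y_v$, and $Y_u\subseteq Y_v$ for $u\le v$.

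\emph{Step 2.} For $u\le v\le w$, put
\begin{equation}\label{eq:f}
f_{uvw}(x,y,z)=x\xi_u+y\eta_v+z\zeta_w\in V_w\otimes_K\C .
\end{equation}
Let $\LL_0$ consist of all lines $H\circ f_{uvw}=0$ with $H\in\F_w$.

\emph{Step 3.} Let $\LL_1$ consist of $\LL_0$ and the lines joining $O_1$ to the intersection points of $\LL_0$. This arrangement is supersolvable. Its lines have equations $x+\beta y+\gamma z=0$ with $\beta\gamma\ne0$.

\emph{Step 4.} Let $\LL_2$ consist of all lines $x+\beta y+\gamma z=0$, where $\beta$ and $\gamma$ range independently over the values that they take in $\LL_1$.

\emph{Step 5.} Join $O$ to each intersection point of $\LL_2\cup\{L_x,L_y,L_z\}$ other than $e$. We call the resulting lines \emph{vertical}; one of them is $L_x$. Let $\B$ consist of $\LL_2$, $L_y$ and the vertical lines. Both $\B$ and $\B\setminus\{L_y\}$ are supersolvable, with modular point $O$. Note that $L_z\notin\B$.

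\smallskip
We write $\B^0$ and $\B^1$ for the arrangements obtained from $V^0$ and $V^1$.

\begin{lemma}\label{lem:lattice}
The lattices of $\B^0\cup\{L_z\}$ and $\B^1\cup\{L_z\}$ are isomorphic, by an isomorphism fixing $L_z$.
\end{lemma}

\begin{proof}
Step 1 commutes with linear isomorphisms, and $V$ is trivial on each cone $|\Pi_{\ge u}|$. So the sets $\F_w$, and the equations of Step 2, can be indexed independently of $V$. An equation attached to $u\le v\le w$ involves only parameters located in $\Pi_{\ge u}$.

Take any $24$ of these equations. The system $V^1$ is trivial on the union of the corresponding cones. A trivialization gives an invertible linear change of parameters that carries the $24$ equations for $V^1$ to those for $V^0$.

A line in Step 3, 4 or 5 is obtained by joins and intersections from $O_1$, $O$, the coordinate lines, and at most $2$, $4$ or $8$ lines of $\LL_0$, respectively. Hence, at each step, an equality of two lines or a concurrence of three lines holds identically for $V^1$ if and only if it does for $V^0$.
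\end{proof}

Let $M\subset\C^3$ be the complement of the central arrangement $\B$, and put $Z=M\cap\{z=0\}$. Choose a tubular neighbourhood of $Z$ in $M$ of the form
\[
T=\{(x,y,z):(x,y,0)\in Z,\ |z|<\varepsilon(x,y)\}.
\]
Set $M^*=M\setminus Z$ and $T^*=T\setminus Z$. By excision, $H_\bullet(M^*,T^*)=H_\bullet(M,Z)$.

Call a vertical line \emph{simple} if it meets $L_y\cup L_z$ only outside the lines of $\LL_2$. For a simple line $L$, the point $L\cap L_y$ is a double point of $\B\cup\{L_z\}$. Let $\psi_L\in H_2(M,Z)$ be the class of a small torus around it. The line $L_x$ is simple, and we put $\psi=\psi_{L_x}$.

\begin{lemma}\label{lem:kernel}
The classes $\psi_L$ span the kernel of $d^1$ on $H_2(M,Z)$.
\end{lemma}

\begin{proof}
The meridians of a simple line $L$ and of $L_y$ can be drawn in $Z$, so $d^1\psi_L=0$.

Conversely, identify $H_2(M)$ with the alternating functions $\phi\colon\B\times\B\to\Z$ such that $\phi(i,j)+\phi(j,k)+\phi(k,i)=0$ for concurrent lines $i,j,k$. Call $i\cap L_z$ the trace of $i$. The image of $\phi$ in $H_2(M,Z)$ is killed by $d^1$ exactly when $\phi(i,j)$ depends only on the traces of $i$ and $j$. The subgroup $H_2(Z)$ consists of the functions $g(i)-g(j)$, where $g$ depends only on the trace.

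The only line with trace $e$ is $L_y$. Every other trace lies on a vertical line, and the vertical lines are concurrent. After subtracting an element of $H_2(Z)$, we may therefore assume that $\phi(i,j)=0$ for $i,j\ne L_y$. Then $\phi(i,L_y)=\phi(j,L_y)$ whenever $i,j\ne L_y$ meet on $L_y$ or on $L_z$. By Step 4, the function $\phi(\cdot,L_y)$ takes a single value on $\LL_2$ and on the non-simple vertical lines. Another element of $H_2(Z)$ removes this value. What remains is a combination of the $\psi_L$.
\end{proof}

\begin{lemma}\label{lem:lift}
For $V=V^0$, there are generic rational parameters for which every class $\psi_L\in H_2(M^*,T^*)$ lifts to $\Z\pi_1(M^*)$.
\end{lemma}

\begin{proof}
Choose the bases first. Then choose all $\xi_v,\eta_v,\zeta_v$ close to one real vector lying in every $Y_v$. The points $(\beta,\gamma)\in\mathbb R^2$ representing $\LL_0$ now lie within any prescribed distance $\varepsilon$ of $(1,1)$. In this plane the pencil through $O_1$ is a line, and Step 3 adds its intersections with the joins of pairs of points of $\LL_0$. The number of joins does not depend on $\varepsilon$. So we may choose this line within distance $\varepsilon$ of $(1,1)$, with its angles to all joins bounded below independently of $\varepsilon$. For small $\varepsilon$, all lines of $\LL_1$, and hence of $\LL_2$, have $\beta,\gamma>0$. They miss the real triangle $\Delta=\{x,y,z\ge0\}$. These conditions are open, so they hold for some generic rational parameters.

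The generic complex points $O\in L_x$ form a connected set. By Randell's isotopy theorem \cite{Ra}, moving $O$ in this set changes $\B\cup\{L_z\}$ by a homeomorphism of $\C^3$. We may thus choose $O$ separately for each $L$.

It suffices to find a connected set $W\subseteq M^*$ containing the torus, and a connected subset $W_0\subseteq W\cap T^*$, such that $\pi_1(W_0)\to\pi_1(W)$ is onto. Indeed, $H_1(W,W_0)$ then vanishes for all local coefficients, so every class in $H_2(W,W_0)$ lifts.

For $L=L_x$, take $O$ non-real. A vertical line other than $L_x$ then has a single real point, which lies on a line of $\LL_2$. So it misses $\Delta$. In the plane $x+y+z=1$, let $W$ be a thin convex tube around $\Delta$, with the three coordinate lines removed. It has the homotopy type of the complement of three generic affine lines \cite{Sa}. Hence $\pi_1(W)=\Z^3$, and this group is generated by three meridians lying in a punctured tube along $L_z$.

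Any other simple line $L$ passes through an intersection point $[1:y_0:z_0]$ of $\LL_2$ with $y_0z_0\ne0$. In the plane $x=1$, the vertical lines are level sets of $s=y+\lambda z$, where $\lambda$ is determined by $O$. Take $\varepsilon$ small, and then $\lambda$ close to $-y_0/z_0$. The polydisc $\{|s|<\varepsilon,\ |y|<2\varepsilon\}$ misses $\LL_2$ and contains $L\cap L_y$. Let $W$ be its intersection with $M^*$. Away from $s=0$, the function $s$ is a fibration of $W$ whose fibres are discs punctured at $y=0$ and $y=s$. So $\pi_1(W)$ is generated by a section running close to $L_z=\{y=s\}$, together with the meridians of $L_y$ and $L_z$ near $e$. All these loops can be drawn in a punctured tube along $L_z$.
\end{proof}

From now on, $\B^0$ is chosen as in Lemma \ref{lem:lift}.

\section{The Euler class as an obstruction}\label{sec:euler}

We now take $V=V^1$ and show that $\psi$ does not lift.

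Following \cite{Pa}, a function $G\to\Q$ on a group has \emph{degree at most $d$} if its linear extension kills $I^{d+1}$. The notion extends by pullback to functions on a transitive $G$-set. The diagonal, multiplication and inversion of a group induce filtered maps of group rings. Hence degrees are subadditive under products of functions. For the same reason, the degree does not increase under substitution of a \emph{word}, meaning a pointwise product of homomorphisms, their inverses, and constants.

Write $U(\LL)$ for the complement of a line arrangement $\LL$ in $\mathbb P^2$. For a line $L\notin\LL$, let $\Omega_L$ be the set of homotopy classes of paths in $U(\LL)$ from the base point to $L$, with the end point free to move in $L\cap U(\LL)$. The fundamental group acts transitively on $\Omega_L$. Each meridian of $L$ has a tail in $\Omega_L$.

\begin{lemma}\label{lem:poly}
\begin{enumerate}
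\item Let $G$ be the group of a supersolvable arrangement of rank $h$. The cochains $G^j\to\Z$ of degree at most $h$ form a subcomplex of $C^\bullet(G;\Z)$, and the inclusion is a quasi-isomorphism.
\item Let $\LL$ be a supersolvable line arrangement, and let $L\notin\LL$ be a line missing the base point. Let $\varphi\colon\Omega_L\to\Q$ have degree at most $d$. Then there is a function $\varphi^\sharp$ on $\pi_1U(\LL\cup\{L\})$, of degree at most $d+1$, such that
\[
\varphi^\sharp(ng)=\varphi^\sharp(g)+\varphi(\omega)
\]
for every loop $g$ and every positive meridian $n$ of $L$ with tail $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The face maps are words, so we have a subcomplex. Filter it by degree. The associated graded complex is dual to the part of weight at most $h$ in the bar complex of $\gr_I^\bullet\Z G$. By the Koszul property, its cohomology in weight $j$ is $H^j(G)$, placed in cohomological degree $j$. The higher differentials lower the weight and raise the cohomological degree, so they vanish. The cohomology of the subcomplex is therefore free, with the same ranks as $H^\bullet(G)$. It maps onto $H^\bullet(G)$, which is spanned by products of at most $h$ homomorphisms $G\to\Z$. So the map is an isomorphism.

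(2) Put $U=U(\LL)$, $G=\pi_1(U)$ and $D=L\cap U$. Let $W_d$ be the module of functions $G\to\Q$ of degree at most $d$, with $(gf)(g')=f(g'g)$. A choice of $\omega_0\in\Omega_L$ turns $\varphi$ into an element of $H^0(D;W_d)$. Consider the Gysin sequence
\[
H^1(U\setminus D;W_d)\to H^0(D;W_d)\to H^2(U;W_d).
\]
For trivial coefficients, such as $W_d/W_{d-1}$, the first map is onto and the second is zero. The map $H^2(U;W_d)\to H^2(U;W_d/W_{d-1})$ is injective. Indeed, $d^1$ is injective on $\gr_I^\bullet\Q G\otimes H_2(U)$ by the Koszul property, so $H_2(U;\Q G/I^{d+1})$ comes from the last step of the filtration. It follows that the second map is zero for $W_d$ as well.

Hence there is a cocycle $c\colon\pi_1(U\setminus D)\to W_d$ with value $\varphi$ on a meridian with tail $\omega_0$. Its value on a meridian with tail $g\omega_0$ is $g\varphi$. Put $\varphi^\sharp(g)=c(g)(1)$. The required formula follows from the cocycle identity, because meridians of $L$ act trivially on $W_d$. The linear extension of $c$ satisfies $c(a(g-1))=a\,c(g)$, which gives the bound on the degree.
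\end{proof}

Take $e$ as base point, and form $\Omega_{L_x}$ and $\Omega_{L_y}$ in $U(\LL_1)$.

\begin{lemma}\label{lem:cert}
There is a function $\varphi\colon\Omega_{L_x}\times\Omega_{L_y}\to\Q$ of degree at most $h$ with the following properties.
\begin{enumerate}
\item[(a)] $\varphi(\omega,\omega)=0$ for every path $\omega$ from $e$ to $L_x\cap L_y$.
\item[(b)] $\varphi(\omega,\omega')\equiv 1/m\pmod\Z$ whenever both paths lie in $L_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be an integral cocycle on the nerve of $\Pi$ representing the Euler class of $V\otimes_K\C$. We have $H_{2h}(\Sigma;\Q/\Z)=\Hom(H^{2h}(\Sigma;\Z),\Q/\Z)$. So there is a rational $2h$-chain $\kappa=\sum n_\sigma\sigma$ with $\partial\kappa$ integral and $c(\kappa)\equiv1/m\pmod\Z$.

\emph{A primitive of the Euler cocycle.} The homotopy colimit of the spaces $Y_v$ maps to the flat bundle $V\otimes_K\C$ and misses the zero section. So the Euler class vanishes on it. Let $\mathcal G_v$ be the fundamental groupoid of $Y_v$. The $Y_v$ are aspherical, so the cohomology of the homotopy colimit is computed by the double complex
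\[
\prod_{v_0\le\dots\le v_j}C^i(\mathcal G_{v_0};\Z).
\]
Consider the cochains that have degree at most $h$ in the paths, for each fixed choice of end points. They form a quasi-isomorphic subcomplex. This follows from Lemma \ref{lem:poly}(1), since the retraction of a groupoid to a vertex group and the associated homotopy are given by words. Thus $c$ has a primitive in this subcomplex.

Let $\mathcal C$ be the following category. Its objects are the elements of $\Pi$. For $u\le v$, its arrows $u\to v$ are the homotopy classes of paths in $Y_v$ from $\xi_u$ to $\xi_v$. The Alexander--Whitney formula
\[
\bigl(v_0\xrightarrow{t_1}\cdots\xrightarrow{t_n}v_n\bigr)\longmapsto
\sum_{i=0}^n\,[t_1|\cdots|t_i]\otimes(v_i\le\dots\le v_n),
\]
with the first factor read in $\mathcal G_{v_i}$, is a chain map from the nerve of $\mathcal C$ to the total complex of chains. It commutes with the projections to the nerve of $\Pi$. Pulling back the primitive, we obtain an integral $(2h-1)$-cochain $\alpha$ on $\mathcal C$, of degree at most $h$ in the arrows, with $\delta\alpha=c$.

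\emph{Paths in the fibres.} Identify $U(\LL_1)$ with a subset of the plane $x+\beta y+\gamma z=1$, for some line of $\LL_0$. The maps \eqref{eq:f} send $U(\LL_1)$ to $Y_w$, and $e$ to $\xi_u$. Given $(\omega,\omega')\in\Omega_{L_x}\times\Omega_{L_y}$ and $u\le v\le w$, define a path in $Y_w$ from $\xi_u$ to $\xi_v$ by
\[
t^w_{uv}=f_{uuw}(\omega')\,f_{uvw}(\omega')^{-1}\,f_{uvw}(\omega)\,f_{vvw}(\omega)^{-1}.
\]
Its class is well defined, because $f_{uuw}=f_{uvw}$ on $L_y$ and $f_{uvw}=f_{vvw}$ on $L_x$. In case (a) the two middle factors cancel, so
\begin{equation}\label{eq:flat}
t^w_{uv}\,t^w_{vw}=t^w_{uw}.
\end{equation}
On $L_z$ the maps \eqref{eq:f} do not depend on their last index. So in case (b) we have
\begin{equation}\label{eq:comp}
t^w_{uv}=t^v_{uv}\quad\text{in }Y_w .
\end{equation}

\emph{The function.} For a simplex $\sigma=(v_0<\dots<v_n)$, let $s(\sigma)$ be the simplex of $\mathcal C$ with arrows $t^{v_i}_{v_{i-1}v_i}$. For $0<i<n$, write $(u,v,w)=(v_{i-1},v_i,v_{i+1})$. Let $s_i(\sigma)$ be obtained from $s(\partial_i\sigma)$ by replacing the arrow $t^w_{uw}$ with $t^w_{uv}t^w_{vw}$. Put
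\[
\varphi(\omega,\omega')=\sum_\sigma n_\sigma\sum_{0<i<2h}(-1)^i
\bigl(\alpha(s_i(\sigma))-\alpha(s(\partial_i\sigma))\bigr).
\]
All arrows are words in $(\omega,\omega')$, so $\varphi$ has degree at most $h$. Under \eqref{eq:flat} every summand vanishes, which proves (a). Under \eqref{eq:comp} we have $s_i(\sigma)=\partial_is(\sigma)$. The two outer face maps always commute with $s$. Hence in case (b)
\[
\varphi(\omega,\omega')=\delta\alpha(s(\kappa))-\alpha(s(\partial\kappa))\equiv c(\kappa)\equiv 1/m\pmod\Z.\qedhere
\]
\end{proof}

Write $v_\ell$ for the $\ell$-adic valuation.

\begin{proposition}\label{prop:obstr}
Let $\B=\B^1$, $r\ge1$ and $j\in\Z$. If $j\psi\in H_2(M,Z)$ lifts to $\Z\pi_1(M)/I^{rh+2}$, then $v_\ell(j)\ge v_\ell(m^r\,r!)$.
\end{proposition}

\begin{proof}
Put $d=rh$ and $\theta=-\binom{-1/m}{r}$. Then $v_\ell(\theta)=-v_\ell(m^rr!)$, so it suffices to show that $j\theta\in\Z$. Replace the function of Lemma \ref{lem:cert} by $\binom{\varphi-1/m}{r}+\theta$. The new function, again called $\varphi$, has degree at most $d$. It satisfies (a), and it satisfies (b) with $\theta$ in place of $1/m$. All congruences below are modulo $\Z$.

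\emph{Removing $L_x$.} The degree filtration on a product is the tensor product filtration. So we can write $\varphi=\sum_i\varphi_i\otimes\varphi_i'$ with $\deg\varphi_i+\deg\varphi_i'\le d$. Apply Lemma \ref{lem:poly}(2) to $\LL_1$ and $L_x$. On the group $E=\pi_1(U(\LL_2\cup\{L_x\}),e)$, define
\[
\Phi_0(g)=\sum_i\varphi_i^\sharp(g)\,\varphi_i'(g).
\]
In the second factor, the loop $g$ is viewed as a path ending at $e\in L_y$. The function $\Phi_0$ has degree at most $d+1$. For a meridian $n$ of $L_x$ with tail $\omega$,
\begin{equation}\label{eq:jump}
\Phi_0(ng)=\Phi_0(g)+\varphi(\omega,g).
\end{equation}

Fix a pair $(\beta,\gamma)$ occurring in $\LL_2$. By Step 4, the map $[x:y:z]\mapsto[x+\beta y:0:z]$ retracts $U(\LL_2)$ onto its intersection with $L_y$, and it sends $L_z$ to $e$. The fundamental group of this punctured line is free, so it lifts to that of the same line punctured also at $L_x\cap L_y$. The composite is an endomorphism $\rho_y$ of $E$. It kills the loops in $L_z$. For a loop $\delta$ in $L_y$, the loop $\rho_y(\delta)$ lies in $L_y$ and differs from $\delta$ by meridians of $L_x$ drawn in $L_y$. Define $\rho_z$ in the same way, exchanging $y$ and $z$. Put
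\[
\Phi(g)=\Phi_0\bigl(g\rho_y(g)^{-1}\bigr)-\Phi_0\bigl(\rho_z(g)\bigr).
\]
This function has degree at most $d+1$.

We claim that $\Phi(g\delta)=\Phi(g)$ for every loop $\delta$ in $L_y$. Replacing $g$ by $g\delta$ does not change the second term. It multiplies the argument of the first term on the right by a product of meridians $n^{\pm1}$ whose tails $\omega$ lie in $L_y$. For any $g'$, formula \eqref{eq:jump} applied to $g'ng'^{-1}$ gives $\Phi_0(g'n)-\Phi_0(g')=\varphi(g'\omega,g')$. This is zero by (a), because $g'$ and $g'\omega$ define the same element of $\Omega_{L_y}$. The claim follows.

Let $\lambda(g)$ be the winding number of $x/(x+\beta y+\gamma z)$ along $g\rho_z(g)^{-1}$. This is a homomorphism $E\to\Z$ with value $1$ on the meridians of $L_x$. If $g$ lies in $L_z$, then $g\rho_z(g)^{-1}$ is a product of meridians of $L_x$ drawn in $L_z$, with exponent sum $\lambda(g)$. So \eqref{eq:jump} and (b) give
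\begin{equation}\label{eq:onLz}
\Phi(g)\equiv\theta\lambda(g)\qquad\text{for loops $g$ in }L_z .
\end{equation}

\emph{Removing $L_y$.} Move the base point slightly along $L_z$, away from $e$. By the claim, $\Phi$ defines a function on the set $\Omega_{L_y}$ of the supersolvable arrangement $\B\setminus\{L_y\}$. Lemma \ref{lem:poly}(2) provides a function $\Phi^\sharp$ of degree at most $d+2$ on $G=\pi_1(U)$, where $U=U(\B)$.

Put $D=L_z\cap U$. Choose a free basis $\delta_0,\dots,\delta_N$ of $\pi_1(D)$, with $\delta_0$ a small circle around $e$. Projection from $O$ maps $U$ to $D\cup\{e\}$, whose group is free on $\delta_1,\dots,\delta_N$. This gives an endomorphism $\rho$ of $G$ that kills $\delta_0$, fixes $\delta_1,\dots,\delta_N$, and takes values in the subgroup that they generate. Set $\Psi(g)=-\Phi^\sharp(\rho(g)g^{-1})$. This function has degree at most $d+2$, and by \eqref{eq:onLz},
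\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi(g\delta_i)-\Psi(g)&=0\qquad(i\ge1),\\
\Psi(g\delta_0)-\Psi(g)&=\Phi(\rho(g))\equiv\theta\,\lambda\rho(g).
\end{aligned}
\end{equation}

\emph{Evaluation.} The assumed lift of $j\psi$ projects to the pair $(U,D)$. Choose a CW model of this pair with one vertex, in which $D$ is the wedge of the circles $\delta_i$. The lift is represented by a chain $b\in C_2(\widetilde U)$ with
\[
\partial b\in\sum_i a_i\widetilde\delta_i+I^{d+2}C_1(\widetilde U),\qquad a_i\in\Z G .
\]
Since $H_1(D)\to H_1(U)$ is injective, all $a_i$ lie in $I$. Since $H_2(D)=0$, the image of $b$ in $C_2(U)$ represents $j$ times the torus around $L_x\cap L_y$. Let $n_x\in H_1(U)$ be the meridian of $L_x$. Computing $d^1$ of this class in two ways gives
\[
\sum_i[a_i]\otimes\delta_i=\pm j\,(n_x\otimes\delta_0-\delta_0\otimes n_x)
\quad\text{in }H_1(U)\otimes H_1(U).
\]
We have $\lambda\rho(n_x)=1$ and $\lambda\rho(\delta_0)=0$. Applying $\lambda\rho$ to the first factor yields $\lambda\rho([a_0])=\pm j$.

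Finally, $\partial\partial b=0$ shows that $\sum_i a_i(\delta_i-1)$ lies in $I^{d+3}$. So $\Psi$ vanishes on this element. By \eqref{eq:Psi}, its value is congruent to $\theta\,\lambda\rho([a_0])=\pm j\theta$.
\end{proof}

\section{Torsion beyond the combinatorial range}

We now pass from line arrangements to higher homotopy groups. Fix $p\ge2$ and $t\ge1$. Let $\B'$ be the product of a rational pencil of $t+1$ lines in $\C^2$ with the Boolean arrangement in $\C^{p-2}$. Its complement $M'$ has group $\Z\times\Gamma$. Here $\Z$ is generated by the scalar loop, $\Gamma\cong F_t\times\Z^{p-2}$, and $F_t$ is free of rank $t$.

Let $z'$ be a generic rational linear form on $\C^p$, and put $F'=M'\cap\{z'=1\}$. Up to homotopy, $M'$ is obtained from $F'$ by attaching $b=b_p(M')>0$ cells of dimension $p$; see \cite{DP}.

For $\B$ as in Section \ref{sec:lines}, let $\A$ be the restriction of $\B\times\B'$ to the hyperplane $z=z'$. It has rank $p+2$ and is defined over $K$. Its complement is
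\[
X=\{z=z'\}\subset Y=M\times M' .
\]
We write $\A^0$ and $\A^1$ for the arrangements coming from $\B^0$ and $\B^1$. The inclusion $M^*\subset M$ and the winding number of $z$ define a homomorphism $\pi_1(M^*)\to\pi_1(M)\times\Z\subset\pi_1(Y)$.

\begin{lemma}\label{lem:susp}
The arrangements $\A^0$ and $\A^1$ have isomorphic lattices. Each is hypersolvable and not supersolvable, with $\widehat\A=\B\times\B'$ and $p(\A)=p$. There are isomorphisms, natural in the right $\sR$-module $W$,
\begin{equation}\label{eq:susp}
H_{j+p}(Y,X;W)\cong H_j(M^*,T^*;W)^{b}.
\end{equation}
If the action on $W$ factors through $\pi_1(M)$, the right side is $H_j(M,Z;W)^b$.
\end{lemma}

\begin{proof}
Project $(Y,X)$ to $M=M^*\cup T$. The part of $X$ over $T$ is homeomorphic to $\{(a,a')\in Z\times M':|z'(a')|<\varepsilon(a)\}$. Rescaling $a'$ shows that its inclusion in $T\times M'$ is a homotopy equivalence. Over $M^*$, the map $(a,a')\mapsto(a,z(a)a')$ identifies $M^*\times(M',F')$ with the restriction of $(Y,X)$. By Mayer--Vietoris, $(Y,X)$ has the same homology with local coefficients as $(M^*,T^*)\times(M',F')$. The second factor has only $b$ relative cells, all of dimension $p$. This proves \eqref{eq:susp}. The last assertion of the lemma is excision.

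A flat $F_1\times F_2$ of $\B\times\B'$ lies in the hyperplane $z=z'$ exactly when $F_2=0$ and $F_1\subseteq\{z=0\}$. By Lemma \ref{lem:lattice}, the lattices of $\A^0$ and $\A^1$ agree. Such a flat has codimension at least $p+2\ge4$, so $\A$ and $\B\times\B'$ have the same collinearity relations. Hypersolvability depends only on these relations and holds for supersolvable arrangements \cite{JP1}. So $\A$ is hypersolvable, and $\widehat\A=\B\times\B'$ by Lemma \ref{lem:field}.

Some two lines of $\B$ meet on $L_z$, so $H_1(M,Z)\ne0$. By \eqref{eq:susp}, the first non-zero degree of $H_\bullet(Y,X)$ is $p+1$. Hence $\A$ is not supersolvable, and $p(\A)=p$.
\end{proof}

\begin{theorem}\label{th:orders}
Let $K$ be a number field, $\ell$ a prime, $h=[K(\mu_\ell):K]$, and $p\ge2$. There is a hypersolvable arrangement $\A$ over $K$, of rank $p+2$ and with $p(\A)=p$, that has the following properties.
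\begin{enumerate}
\item The group $\sN_{h+1}$ has an element whose order is the $\ell$-part of $w_1(K)\cdots w_h(K)$. This order is divisible by $\ell$.
\item Suppose that $\ell$ is odd or $\sqrt{-1}\in K$. For every $s\ge1$, the group $\sN_{s+1}$ has an element whose order is the $\ell$-part of $w_s(K)$.
\item The $\sU$-module $\gr_I^\bullet\pi_p$ is not finitely presented.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\A=\A^1$, and view $\psi$ as a class in $H_{p+2}(Y,X)$ through the first summand of \eqref{eq:susp}. The two circles of the torus representing $\psi$ vanish in $H_1(M^*,T^*)$, so $d^1\psi=0$.

Let $j_s$ be the least positive integer such that $j_s\psi$ lifts to $\sR/I^{s+2}$. Then $j_0=1$, and $j_s/j_{s-1}$ is the order of
\[
d^{s+1}(j_{s-1}\psi)\in\sN_{s+1}/\sN^{(s-1)}_{s+1}.
\]
By Corollary \ref{cor:bound}, all $j_s$ exist and $j_s/j_{s-1}$ divides $w_s(K)$. The finite group $\sN_{s+1}$ has an element of order $j_s/j_{s-1}$. Changing coefficients along $\sR\to\Z\pi_1(M)$ and applying Proposition \ref{prop:obstr}, we obtain
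\begin{equation}\label{eq:squeeze}
v_\ell(m^r\,r!)\le\sum_{s=1}^{rh}v_\ell(j_s/j_{s-1})\le\sum_{s=1}^{rh}v_\ell(w_s(K))\qquad(r\ge1).
\end{equation}

The number $w_s(K)$ is prime to $\ell$ unless $h$ divides $s$, and the $\ell$-part of $w_h(K)$ is $m$. The case $r=1$ of \eqref{eq:squeeze} gives (1).

Under the hypothesis of (2), the image of $\chi$ is $\mu_h\times(1+m\Z_\ell)$ with $m>2$. Hence $v_\ell(w_{ih}(K))=v_\ell(mi)$ for all $i\ge1$. The outer terms of \eqref{eq:squeeze} are then equal. This forces $v_\ell(j_s/j_{s-1})=v_\ell(w_s(K))$ for every $s$, which proves (2).

In all cases, \eqref{eq:squeeze} shows that the $j_s$ are unbounded. So the chain \eqref{eq:chain} does not stabilize, and $\sN$ is not finitely generated. Since $\sP$ is finitely generated, $\sP/\sN$ is not finitely presented.
\end{proof}

\begin{theorem}\label{th:pairs}
Let $K\subseteq\C$ be any field, $\ell$ a prime, $p\ge2$, and $k\ge[K(\mu_\ell):K]+1$. There are two hypersolvable arrangements over $K$, with isomorphic intersection lattices and with $p(\A)=p$, for which the $\ell$-primary torsion subgroups of $\gr^k_I\pi_p$ have different orders. The arrangements can be taken of rank $p+2$. Alternatively, they can be taken with isomorphic fundamental groups.
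\end{theorem}

\begin{proof}
Replacing $K$ by $K\cap\Q(\mu_\ell)$ does not change $h=[K(\mu_\ell):K]$. So we may assume that $K$ is a number field, and use $\A^0$ and $\A^1$. They have the same module $\sP$.

First let $k=h+1$. A class in $\sS$ lifts to $\sR/I^2$, and hence to $\Z\pi_1(M)/I^2$. By Lemma \ref{lem:kernel}, its components in \eqref{eq:susp} are combinations of the classes $\psi_L$. For $\A^0$, these lift to $\sR$ by Lemma \ref{lem:lift}. So all differentials vanish on $\sS$, and $\sN_{h+1}\otimes\Z_\ell=0$ by Corollary \ref{cor:bound}. For $\A^1$, the group $\sN_{h+1}$ is finite of order divisible by $\ell$, by the proof of Theorem \ref{th:orders}. Thus the $\ell$-primary torsion of $\gr_I^{h+1}\pi_p$ is strictly smaller for $\A^1$.

For larger $k$ we vary $t$. Put $Q=H_1(M^*,T^*;\Z[\pi_1(M)\times\Z])$, a module that does not depend on $t$. By \eqref{eq:susp}, we have $\pi_p\cong(Q\otimes\Z\Gamma)^b$. Since $\gr_I^\bullet\Z\Gamma$ is torsion-free,
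\[
\gr_I^k\pi_p\cong\bigoplus_{i=0}^k\bigl(\gr_I^iQ\otimes\gr_I^{k-i}\Z\Gamma\bigr)^b .
\]
The rank $c_i(t)$ of $\gr^i_I\Z\Gamma$ is a monic polynomial of degree $i$ in $t$. Let $a_i$ be the difference between the lengths of the $\ell$-primary torsion of $\gr_I^iQ$ for $\B^0$ and for $\B^1$. The corresponding difference for $\gr^k_I\pi_p$ is $b\sum_{i\le k}a_ic_{k-i}(t)$. By the case already treated, $a_i\ne0$ for some $i\le h+1$. So for $k\ge h+1$ the sum is a non-zero polynomial in $t$, and it does not vanish for large $t$.

For the last claim, use $\A^0\times\B^1$ and $\A^1\times\B^0$. These arrangements are hypersolvable, with isomorphic lattices and isomorphic fundamental groups. The extra aspherical factor changes neither $\pi_p$ nor its $I$-adic filtration.
\end{proof}

The filtered module $\pi_p/I^q\pi_p$ determines $\gr^k_I\pi_p$ for $k<q$. Theorems \ref{th:range} and \ref{th:pairs} therefore give the following.

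\begin{corollary}
Fix $K$, $\ell$ and $p\ge2$. Among hypersolvable arrangements defined over $K$ with $p(\A)=p$, the filtered module $(\pi_p/I^q\pi_p)\otimes\Z_\ell$ is combinatorial if and only if $q\le[K(\mu_\ell):K]+1$. The group $\gr^k_I\pi_p\otimes\Z_\ell$ is combinatorial if and only if $k\le[K(\mu_\ell):K]$. The last condition reads:
\begin{enumerate}
\item $k<\ell$, for $K=\Q$;
\item $k\le1$, or $k=2$ and $\ell$ odd, for $K=\mathbb R$;
\item $k\le1$, for $K=\C$.
\end{enumerate}
\end{corollary}

\end{document}
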